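\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\op}[1]{\| #1 \|_{2 \to 2}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}
\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{On Walsh polynomials and the extreme singular values of random matrices with heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the quantitative Bai-Yin Theorem of Mendelson and Paouris, and of the covariance estimate for unconditional measures behind it. A matrix with random signs is split into two operators on Walsh polynomials, one raising the degree and the other lowering it, and a single identity controls both ends of its spectrum. Beyond linear algebra, only the inequalities of Markov and Bernstein are used. The argument locates the correct spectral edges in the i.i.d.\ case, and shows that two moments suffice in the covariance estimate.
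\end{abstract}

\section{Introduction} \label{sec:intro}
The purpose of this note is to give an elementary proof of a non-asymptotic form of the following limit theorem \cite{BY}. We write $s_{\min}$ and $s_{\max}$ for the extreme singular values of a matrix.

\begin{Theorem} \label{thm:BY}
Let the entries of an $N \times n$ matrix $A$ be taken from a fixed array of independent copies of a centered random variable with variance one and a finite fourth moment. If $n \to \infty$ and $n/N \to \beta \in (0,1)$, then almost surely $s_{\min}(A)/\sqrt{N} \to 1-\sqrt{\beta}$ and $s_{\max}(A)/\sqrt{N} \to 1+\sqrt{\beta}$.
\end{Theorem}

Mendelson and Paouris \cite{MP12} found a counterpart in fixed dimensions, for symmetric entries with $q>4$ moments. We prove it in the following form.

\vskip0.4cm
\noindent{\bf Quantitative Bai-Yin Theorem.} Let $q>4$, $L>0$ and $0<\theta<q/2-2$, and set $\alpha=\frac14-\frac{2+\theta}{2q}>0$. There is a constant $c=c(q,L,\theta)$ with the following property. Let $N \geq n$, put $\beta=n/N$, and let $A$ be an $N \times n$ matrix whose entries are independent copies of a symmetric random variable $\xi$ with $\E\xi^2=1$ and $\E|\xi|^q \leq L$. Then, outside an event of probability at most $c/(\beta n^\theta)$,
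\begin{equation} \label{eq:sharp}
\op{N^{-1}A^TA-(1+\beta)I} \leq (2+124\,n^{-\alpha})\sqrt{\beta},
\end{equation}
and consequently
\begin{equation} \label{eq:QBY}
1-127\sqrt{\beta} \leq \frac{s_{\min}(A)}{\sqrt{N}} \leq \frac{s_{\max}(A)}{\sqrt{N}} \leq 1+127\sqrt{\beta}.
\end{equation}
\vskip0.2cm

The main result of \cite{MP12} is \eqref{eq:QBY}, for $n$ large and some $\theta=\theta(q,L)>0$, with a constant depending on $q$ and $L$ in place of $127$. Estimate \eqref{eq:sharp} says more: the eigenvalues of $N^{-1}A^TA$ lie within $124n^{-\alpha}\sqrt{\beta}$ of the interval $[(1-\sqrt{\beta})^2,(1+\sqrt{\beta})^2]$ predicted by Theorem \ref{thm:BY}.

In \cite{MP12}, the i.i.d.\ case is deduced from a theorem on matrices with independent rows. Let $X=(x_1,\dots,x_n)$ be {\it unconditional}, meaning that its law is unaffected by changing the sign of any coordinate. Given independent copies $X_1,\dots,X_N$ of $X$, let $A$ be the matrix with these rows, and set
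$$
\Gamma=N^{-1/2}A, \qquad \Sigma_N=\Gamma^T\Gamma=\frac1N\sum_{i=1}^N X_i \otimes X_i, \qquad \Sigma=\E (X \otimes X).
$$
The vector $X$ is {\it isotropic} if $\Sigma=I$. Observe that
$$
\op{\Sigma_N-\Sigma}=\sup_{t \in B_2^n}\Bigl|\frac1N\sum_{i=1}^N\inr{X_i,t}^2-\E\inr{X,t}^2\Bigr|.
$$

\begin{Assumption} \label{ass}
Here $p>2$ and $q \geq 2$. Almost surely $\|X\|_{\ell_p^n} \leq \kappa_1n^{1/p}$, and $\|\inr{X,t}\|_{L_q} \leq \kappa_2$ for all $t \in S^{n-1}$.
\end{Assumption}

\begin{Theorem}[{\cite[Theorem A]{MP12}}] \label{thm:MP}
Let $X$ be unconditional and satisfy Assumption \ref{ass}, let $\delta<\frac12-\frac{1}{2(p-1)}$, and let $n \leq N \leq \exp(c_0n^\delta)$. With probability at least $1-\exp(-c_1n^\delta)$,
$$
\op{\Sigma_N-\Sigma} \leq c_2
\begin{cases}
(n/N)^{1/2} & \text{if } q>4,\\
(n/N)^{1-2/q}\log(eN/n) & \text{if } 2<q\leq 4 \text{ and } p>(1-2/q)^{-1}.
\end{cases}
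$$
For isotropic $X$, the same quantity bounds $|s_{\min}(\Gamma)-1|$ and $|s_{\max}(\Gamma)-1|$. The constants depend only on $p,q,\delta,\kappa_1$ and $\kappa_2$.
\end{Theorem}
(The statement in \cite{MP12} has $\log(N/n)$, which vanishes at $N=n$; the proof there gives $\log(eN/n)$.) We obtain the following stronger version.

\vskip0.4cm
\noindent{\bf Theorem A.} Let $X$ be unconditional and satisfy Assumption \ref{ass} for some $p>2$ and for $q=2$. For every $N$, with probability at least $1-\exp(-n^{1-2/p})$,
$$
\op{\Sigma_N-\Sigma} \leq c(p)\Bigl(\kappa_1\kappa_2\sqrt{\frac nN}+\kappa_1^2\,\frac nN\Bigr).
$$
For isotropic $X$, the same quantity bounds $|s_{\min}(\Gamma)-1|$ and $|s_{\max}(\Gamma)-1|$.
\vskip0.4cm

Both cases of Theorem \ref{thm:MP} follow. Indeed, Assumption \ref{ass} is weakest when $q=2$; one has $\frac12-\frac1{2(p-1)}<1-\frac2p$; and $(n/N)^{1/2} \leq (n/N)^{1-2/q}$ when $q \leq 4$ and $N \geq n$. In particular, $N \geq c(p,\kappa_1,\kappa_2)\,n/\eps^2$ samples approximate $\Sigma$ to within $\eps \leq 1$.

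Let us turn to earlier proofs. The one in \cite{MP12} is based on generic chaining, and also yields a result on general index sets (Theorem B there), which is not considered here. Unconditionality was removed from estimates of Bai-Yin type in \cite{MP14,GLPT}, and for the whole range $q>4$ by Tikhomirov \cite{Tik}, with probability $1-1/n$; see \cite{AZ} for a dimension-free version. Tikhomirov's proof combines chaining for quadratic forms with a coloring of the sample and a sparsification lemma. Those results cover measures to which our argument does not apply.

A shorter route is to condition on the absolute values of the entries and to invoke an inequality for matrices with a variance profile. The closest one to our Theorem \ref{thm:signs} is due to Cai, Han and Zhang \cite{CHZ}, who extended the work of Bandeira and van Handel \cite{BvH} to $A^TA-\E A^TA$. Its proof sorts closed walks by shape, compares their weights with those of a Gaussian Wishart matrix, and then uses the known bounds on the extreme singular values of Gaussian matrices. None of these three steps is needed below, nor are nets, chaining, decoupling or symmetrization.

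The idea we use instead has its origins elsewhere. Splitting an operator into creation and annihilation parts is standard in free probability, and it is used in \cite[Lemma 3.15]{BBvH} to bound both extreme singular values of the free model of a rectangular matrix. Applying such a splitting to the random matrix itself, acting on polynomials of low degree, is the method of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}, whose main random matrix inequalities bound the norm of a Gaussian series. Heidary \cite{Hei} used a related operator model for sparse embeddings, and \cite{BKNPW} lists further precedents.

Our contribution is to run this method directly on the discrete cube, where it reduces to the single formula \eqref{eq:identity}. That formula shows that the raising part of $A$ is almost an isometry, up to the lengths of the columns. Since this information is two-sided, it controls $s_{\min}$ together with $s_{\max}$, and no passage through a Gaussian or a free model is required.

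Section \ref{sec:pre} fixes notation and records two standard facts. The estimate for matrices with random signs is proved in Section \ref{sec:decomp}, and the two theorems are derived from it in Section \ref{sec:proofs}.

\section{Preliminaries} \label{sec:pre}
For an $N \times n$ matrix $A=(a_{ij})$, let $D(A)$ be the diagonal part of $A^TA$; its entries are $\sum_i a_{ij}^2$, $j \leq n$.

Bernstein's inequality (see \cite[Section 2.8]{BLM}) states that if $Y_1,\dots,Y_m$ are independent and centered, $|Y_i| \leq b$ and $\sum_i\E Y_i^2 \leq v$, then $Pr(|\sum_iY_i|>\sqrt{2vt}+bt) \leq 2e^{-t}$ for every $t>0$. Let $z_1,\dots,z_m$ be independent, with $|z_i| \leq M$ and $\E z_i^2 \leq \sigma^2$. Taking $Y_i=z_i^2-\E z_i^2$, $b=M^2$, $v=m\sigma^2M^2$ and $t=k$ gives
\begin{equation} \label{eq:Bernstein}
Pr\Bigl(\Bigl|\sum_{i=1}^m(z_i^2-\E z_i^2)\Bigr|>\sigma\sqrt{mh}+h\Bigr) \leq 2e^{-k}, \qquad \text{where } h=2kM^2.
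\end{equation}

Next, let $(\eps_{ij})_{i \leq N,\,j \leq n}$ be independent uniform signs. To a set $S$ of pairs $(i,j)$ corresponds the Walsh function $w_S=\prod_{(i,j) \in S}\eps_{ij}$. We equip the $\R^d$-valued functions of the signs with the inner product $(f,g)=\E\inr{f,g}$ and the associated norm $\|f\|$. The functions $w_Se_j$ form an orthonormal basis, and those with $|S| \leq m$ span the space ${\cal P}_m(\R^d)$ of polynomials of degree at most $m$. A matrix that depends on the signs acts on these functions by pointwise multiplication.

The following form of the trace method is the principle underlying \cite{BKNPW,Hei}.

\begin{Lemma} \label{lem:trace}
Let $W$ be a symmetric $n \times n$ matrix whose entries are polynomials of degree at most two in the signs, and let $k \geq 1$ be an integer. If $|(Wf,f)| \leq \lambda\|f\|^2$ for all $f \in {\cal P}_{2k}(\R^n)$, then $\E\op{W}^{2k} \leq n\lambda^{2k}$.
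\end{Lemma}

\proof
The form $(Wf,g)$ is symmetric, so $|(Wf,g)| \leq \lambda\|f\|\|g\|$ for $f,g \in {\cal P}_{2k}(\R^n)$. For $1 \leq l \leq k$ we may take $f=W^{l-1}e_j$ and $g=W^le_j$, which gives $\|W^le_j\| \leq \lambda\|W^{l-1}e_j\|$. Hence
$$
\E\op{W}^{2k} \leq \E\,{\rm tr}\,W^{2k}=\sum_{j=1}^n\|W^ke_j\|^2 \leq n\lambda^{2k}.
$$
\endproof

\section{Decomposition of a matrix with random signs} \label{sec:decomp}
Fix an integer $k \geq 1$ and numbers $M>0$ and $0<r \leq R$, and put $h=2kM^2$. We consider real $N \times n$ matrices $B=(b_{ij})$ for which
\begin{equation} \label{eq:profile}
\max_{i,j}|b_{ij}| \leq M, \qquad \max_i\sum_jb_{ij}^2+h \leq r^2, \qquad \max_j\sum_ib_{ij}^2+h \leq R^2.
\end{equation}

\begin{Theorem} \label{thm:signs}
If $B$ satisfies \eqref{eq:profile}, $A=(\eps_{ij}b_{ij})$ and $D=D(A)=D(B)$, then
$$
\E\op{A^TA-D-r^2I}^{2k} \leq n(2rR+h)^{2k}.
$$
\end{Theorem}

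To prepare for the proof, note that multiplying $w_S$ by $\eps_{ij}$ either adds $(i,j)$ to $S$ or deletes it from $S$. Therefore $A=U+V$, where
\begin{align*}
U(w_Se_j)&=\sum_{i:\,(i,j) \notin S}b_{ij}\,w_{S \cup \{(i,j)\}}e_i,\\
V(w_Se_j)&=\sum_{i:\,(i,j) \in S}b_{ij}\,w_{S \setminus \{(i,j)\}}e_i.
\end{align*}
Split $A^T=U'+V'$ in the same way. Adding a pair and deleting it are adjoint operations, so $U^*=V'$ and $V^*=U'$.

\begin{Lemma} \label{lem:raising}
If $\max_{i,j}|b_{ij}| \leq M$, then for every $f \in {\cal P}_m(\R^n)$,
$$
\bigl|\,\|Uf\|^2-(Df,f)\bigr| \leq mM^2\|f\|^2.
$$
\end{Lemma}

\proof
When $U^*U$ is applied to $w_Se_j$, a pair $(i,j) \notin S$ is added, and then a pair $(i,l)$ from the same row is deleted. The terms with $l=j$ contribute $\sum_{i:\,(i,j) \notin S}b_{ij}^2\,w_Se_j$, and in all other terms $(i,l) \in S$. Thus
\begin{equation} \label{eq:identity}
(U^*U-D)w_Se_j=-\sum_{i:\,(i,j) \in S}b_{ij}^2\,w_Se_j+\sum_{\substack{(i,l) \in S\\ (i,j) \notin S}}b_{ij}b_{il}\,w_{(S \cup \{(i,j)\}) \setminus \{(i,l)\}}e_l .
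\end{equation}
The first sum runs over the elements of $S$ in column $j$, and the second over some of its other elements. So there are at most $|S|$ terms, each a basis vector of degree $|S|$ with a coefficient of modulus at most $M^2$. On ${\cal P}_m(\R^n)$, the operator $U^*U-D$ is therefore a symmetric matrix whose absolute column sums are at most $mM^2$, and this bounds its norm.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:signs}.}
Let $f \in {\cal P}_{2k}(\R^n)$ with $\|f\|=1$. By Lemma \ref{lem:raising} and \eqref{eq:profile}, $\|Uf\| \leq R$. The same lemma, applied to $B^T$, shows that $\|U'g\| \leq r\|g\|$ for $g \in {\cal P}_{2k}(\R^N)$. Since $Vf$ belongs to that space, $v=\|Vf\|$ satisfies $v^2=(f,U'Vf) \leq rv$, that is, $v \leq r$.

Set $W=A^TA-D-r^2I$. Expanding $\|Af\|^2=\|Uf+Vf\|^2$,
$$
(Wf,f)=\bigl(\|Uf\|^2-(Df,f)\bigr)+2(Uf,Vf)-(r^2-v^2).
$$
The first term has modulus at most $h$ by Lemma \ref{lem:raising}, the second at most $2Rv$, and $0 \leq r^2-v^2 \leq 2R(r-v)$. Hence $|(Wf,f)| \leq 2rR+h$, and Lemma \ref{lem:trace} applies.
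\endproof

\begin{Corollary} \label{cor:conditional}
Let $A$ be a random $N \times n$ matrix whose law is unaffected by changing the sign of any entry, and let ${\cal E}$ be the event that $A$ satisfies \eqref{eq:profile}. For every $\tau>0$,
$$
Pr\bigl({\cal E} \cap \{\op{A^TA-D(A)-r^2I}>e^\tau(2rR+h)\}\bigr) \leq ne^{-2k\tau}.
$$
\end{Corollary}

\proof
Multiplying the entries by independent signs preserves the law of $A$, and changes neither ${\cal E}$ nor $D(A)$. Condition on the original entries, and use Theorem \ref{thm:signs} and Markov's inequality.
\endproof

\section{Proofs of Theorem A and of the quantitative Bai-Yin Theorem} \label{sec:proofs}
It remains to control the lengths of the rows and the columns, for which \eqref{eq:Bernstein} suffices. In both proofs, the statement on singular values follows from the bound on the operator norm because $|s-1| \leq |s^2-1|$ for $s \geq 0$.

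\vskip0.3cm
\noindent{\bf Proof of Theorem A.}
Put
$$
M=\kappa_1n^{1/p}, \quad k=\lceil n^{1-2/p}+\log(3n)\rceil, \quad h=2kM^2, \quad r^2=\kappa_1^2n+h.
$$
Since $p>2$, we have $k \leq c_1(p)n^{1-2/p}$, and so $r^2 \leq c_2(p)\kappa_1^2n$. Almost surely $\|X\|_{\ell_\infty^n} \leq M$ and, by H\"older's inequality, $\|X\|_{\ell_2^n}^2 \leq \kappa_1^2n$. Thus $A$ satisfies the first two conditions in \eqref{eq:profile}.

By unconditionality, $\Sigma$ is diagonal, with entries $\E x_j^2 \leq \kappa_2^2$. Applying \eqref{eq:Bernstein} to each column of $A$ and using $h \leq r^2$, we find that with probability at least $1-2ne^{-k}$,
\begin{equation} \label{eq:diagonal}
\op{D(A)-N\Sigma} \leq \kappa_2r\sqrt{N}+r^2.
\end{equation}
On this event, the third condition in \eqref{eq:profile} holds with $R=\kappa_2\sqrt{N}+2r$. By Corollary \ref{cor:conditional} with $e^\tau=2$, after discarding a further event of probability at most $n4^{-k}$,
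$$
\op{A^TA-D(A)} \leq r^2+2(2rR+h) \leq 4\kappa_2r\sqrt{N}+11r^2.
$$
Adding \eqref{eq:diagonal} and dividing by $N$ gives
$$
\op{\Sigma_N-\Sigma} \leq \frac{5\kappa_2r}{\sqrt{N}}+\frac{12r^2}{N},
$$
which is the required bound. The exceptional probability is at most $3ne^{-k} \leq \exp(-n^{1-2/p})$.
\endproof

\noindent{\bf Proof of the quantitative Bai-Yin Theorem.}
Write $A=(\xi_{ij})$ and put
$$
\tau=n^{-\alpha} \leq 1, \qquad M=n^{(2+\theta)/q}, \qquad k=\lceil\tau^{-2}\rceil, \qquad h=2kM^2.
$$
The choice of $\alpha$ means that $M^2=\tau^4n$, and therefore $h \leq 4\tau^2n$.

The probability that some entry exceeds $M$ in modulus is at most $NnLM^{-q}=L/(\beta n^\theta)$. We may assume that this number is at most $1$, for otherwise there is nothing to prove once $c \geq L$. The truncated variable $\bar\xi=\xi{\bf 1}_{\{|\xi| \leq M\}}$ then satisfies
$$
0 \leq N(1-\E\bar\xi^{\,2}) \leq NLM^{2-q} \leq M^2 \leq h.
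$$
Apply \eqref{eq:Bernstein}, with $\sigma=1$, to every row and every column of the truncated matrix. Outside an event of probability at most $L/(\beta n^\theta)+4Ne^{-k}$, we have $\max_{i,j}|\xi_{ij}| \leq M$ and
\begin{align}
\max_i\sum_j\xi_{ij}^2 &\leq n+\sqrt{nh}+h \leq (1+6\tau)n, \nonumber\\
\op{D(A)-NI} &\leq \sqrt{Nh}+2h \leq 10\tau\sqrt{nN}. \label{eq:columns}
\end{align}
In that case $A$ satisfies \eqref{eq:profile} with $r^2=(1+14\tau)n$ and $R^2=(1+14\tau)N$. By Corollary \ref{cor:conditional}, after discarding a further event of probability at most $ne^{-2k\tau}$,
$$
\op{A^TA-D(A)-r^2I} \leq e^\tau(2+32\tau)\sqrt{nN} \leq (2+100\tau)\sqrt{nN},
$$
where we used $e^\tau \leq 1+2\tau$. Together with \eqref{eq:columns} and $r^2-n \leq 14\tau\sqrt{nN}$, this gives
$$
\op{A^TA-(N+n)I} \leq (2+124\tau)\sqrt{nN},
$$
which is \eqref{eq:sharp}. It follows that $\op{N^{-1}A^TA-I} \leq \beta+126\sqrt{\beta} \leq 127\sqrt{\beta}$, and hence \eqref{eq:QBY}.

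Finally, $k \geq k\tau \geq n^\alpha$, so the total exceptional probability is at most
$$
\frac{L}{\beta n^\theta}+5Ne^{-n^\alpha}=\frac{L+5n^{1+\theta}e^{-n^\alpha}}{\beta n^\theta} \leq \frac{c(q,L,\theta)}{\beta n^\theta}.
$$
\endproof

\end{document}
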